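# One-sided rigidity implies rigidity for localizations of quiver Hecke categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Kim, Oh and Park proved that their localized category $\widetilde{\mathscr C}_w$ is rigid, and that the more general open Richardson category $\widetilde{\mathscr C}_{w,v}$ is right rigid. We consider any monoidal subcategory of quiver Hecke modules that is closed under subquotients, localized at a finite real commuting family of simple braiders admitting affinizations. We prove that it is rigid as soon as its simple objects have duals on one side. In particular, $\widetilde{\mathscr C}_{w,v}$ is rigid for all $v\le w$, in every symmetrizable type and over every field. We also construct a rigid category in which one further real simple module with an affinization is inverted.

## 1. Introduction

Let $R$ be a quiver Hecke algebra over a field $\mathbf k$, attached to a symmetrizable Cartan datum with finite index set $I$ and Weyl group $W$. Let $R\text{-gmod}$ be the category of finite-dimensional graded $R$-modules, with convolution product $\circ$.

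Two simple modules *commute* if their convolution is simple. A simple module is *affreal* if it commutes with itself and admits an affinization [I, Def. 3.1]. The affinization is automatic when $R$ is symmetric.

### Known results

Kashiwara, Kim, Oh and Park proved the following.

* In [I] they constructed the localization of a monoidal category at a real commuting family of braiders. They proved that $\widetilde{\mathscr C}_w=\mathscr C_w[\mathsf M(w\Lambda_i,\Lambda_i)^{-1}\mid i\in I]$ is left rigid, and conjectured that it is rigid.
* In [II] they proved this conjecture. For $v\le w$ they also constructed $\widetilde{\mathscr C}_{w,v}=\mathscr C_{w,v}[\mathsf M(w\Lambda_i,v\Lambda_i)^{-1}\mid i\in I]$, which categorifies the coordinate ring of an open Richardson variety. One has $\widetilde{\mathscr C}_{w,1}=\widetilde{\mathscr C}_w$.
* In [III] they proved that $\widetilde{\mathscr C}_{w,v}$ is right rigid.

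To my knowledge, left rigidity of $\widetilde{\mathscr C}_{w,v}$ has remained open outside the cases that reduce to $v=1$.

### New results

Call a full subcategory $\mathscr C\subset R\text{-gmod}$ *admissible* if it contains $\mathbf 1$ and is closed under finite direct sums, subquotients, grading shifts and convolution.

Let $(C_a,R_{C_a},\phi_a)_{a\in A}$ be a finite real commuting family of graded braiders in $\mathscr C$, in the sense of [I, §2.3], with every $C_a$ affreal. The braiders need not be central, and they need not extend to $R\text{-gmod}$. Let $C$ be the convolution of all the $C_a$, with its braider structure $R_C(X):C\circ X\to X\circ C$. Put
$$\widetilde{\mathscr C}=\mathscr C[C_a^{-1}\mid a\in A],\qquad \mathcal S=\{X\in\mathscr C\text{ simple}\mid R_C(X)\text{ is an isomorphism}\}.$$
We write $C^n$ for $C^{\circ n}$ and suppress grading shifts.

**Theorem 1.** *The following are equivalent.*

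1. *$\widetilde{\mathscr C}$ is rigid.*
2. *Every simple object of $\widetilde{\mathscr C}$ has a right dual.*
3. *Every simple object of $\widetilde{\mathscr C}$ has a left dual.*
4. *For each $X\in\mathcal S$ there are $Y\in\mathcal S$, $n\ge0$ and a surjection $X\circ Y\twoheadrightarrow C^n$.*
5. *For each $Y\in\mathcal S$ there are $X\in\mathcal S$, $n\ge0$ and a surjection $X\circ Y\twoheadrightarrow C^n$.*

**Theorem 2.** *For all $v\le w$, the category $\widetilde{\mathscr C}_{w,v}$ is rigid.*

Thus duality induces an anti-automorphism of the graded Grothendieck ring of $\widetilde{\mathscr C}_{w,v}$ that permutes the simple classes. For $v=1$ this is the categorification of the quantum twist discussed in [I].

**Theorem 3.** *Let $M\in\mathscr C_{w,v}$ be affreal. There is an admissible subcategory $\mathscr P\subset\mathscr C_{w,v}$ in which $M$ is central, and whose simple objects are exactly those of $\mathscr C_{w,v}$ that commute with $M$. Its localization at $M$ and the $\mathsf M(w\Lambda_i,v\Lambda_i)$ is rigid. At $q=1$, the Grothendieck ring of this localization is $K(\widetilde{\mathscr C}_{w,v})\big[[M]^{-1}\big]$.*

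In finite simply-laced type, Theorem 3 applies to the modules representing cluster monomials in Bi's categorification [B]. It can be viewed as a monoidal analogue of Iyama–Yoshino reduction [IY].

The main step is a statement about modules in which no braider appears.

**Theorem 4.** *Let $C$ be any affreal module. Let $\mathcal S$ be any set of simple modules commuting with $C$ that contains $\mathbf 1$, $C$, and all composition factors of $X\circ Y$ for $X,Y\in\mathcal S$. Then conditions (4) and (5) are equivalent.*

The symmetry is not formal, even inside a rigid category with commutative Grothendieck ring. For $U_q(\widehat{\mathfrak{sl}}_2)$, the monoidal Serre subcategory generated by the two-dimensional evaluation modules $V(q^{2n})$, $n\ge0$, is closed under one duality but not the other.

To prove Theorem 4, we map $\mathcal S$ into a category $\widetilde{\mathscr C}_u$ with $u$ large. We then take the leading term of duality with respect to $C$. This gives an endomorphism $\theta$ of a based ring, and condition (4) gives an ascending chain $T\subset\theta T\subset\theta^2T\subset\cdots$ of bases of subrings. We show that this chain is controlled by a chain of subgroups of $\mathbb Z^{\ell(u)}$, and therefore stabilizes.

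## 2. Conventions and quoted results

Morphisms are homogeneous of arbitrary degree, and simple objects are considered up to grading shift. Composition of morphisms is written by juxtaposition. We write $K(-)$ for the Grothendieck ring at $q=1$.

As in [I], $(X,Y)$ is a *dual pair* if there is an adjunction $X\otimes Y\to\mathbf 1$, $\mathbf 1\to Y\otimes X$. Then $Y=DX$ is the right dual of $X$, $X=D^{-1}Y$ is the left dual of $Y$, and
$$\begin{aligned}\operatorname{Hom}(X\otimes Z,Z')&\simeq\operatorname{Hom}(Z,DX\otimes Z'),\\ \operatorname{Hom}(Z\otimes Y,Z')&\simeq\operatorname{Hom}(Z,Z'\otimes D^{-1}Y).\end{aligned}\tag{2.1}$$

The following facts hold in arbitrary symmetrizable type.

**(K1) Basic facts** ([KL], [I], [II]). Convolution is exact. The words $\nu$ with $e(\nu)(M\circ N)\neq0$ are exactly the shuffles of words of $M$ and words of $N$. The ring $K(R\text{-gmod})$ is a commutative domain.

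Simple modules are absolutely simple and self-dual under the linear duality $\star$, which reverses convolution. Hence, for simple $X,Y,Z$, a surjection $X\circ Y\to Z$ gives an injection $Z\to Y\circ X$.

Reversing words gives a covariant involution $\psi$ of $R\text{-gmod}$ with $\psi(M\circ N)\simeq\psi N\circ\psi M$. It preserves affreal modules.

**(K2) Non-vanishing** ([KKKO, Lemma 3.1.5], as used in [I, Prop. 4.11]). Let $N$ be simple, and let $g:L\to N\circ N''$ and $h:N'\circ N\to L'$ be nonzero. Then the composite $N'\circ L\to N'\circ N\circ N''\to L'\circ N''$ is nonzero.

**(K3) R-matrices** ([I, Prop. 3.13, Lemma 3.17, Cor. 3.18, Lemmas 3.19–3.21], and their images under $\psi$). Let $C$ be affreal, and let $Y,Y'$ be simple.

* (a) Up to a scalar there is a unique nonzero map $Y\circ C\to C\circ Y$. Its degree is denoted $\Lambda(Y,C)$. Its image is the head $Y\nabla C$ of $Y\circ C$, which is simple. In particular, $Y$ commutes with $C$ if and only if $Y\circ C\simeq C\circ Y$. The map $Y\mapsto Y\nabla C$ is injective.
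* (b) $[Y\circ C]=[Y\nabla C]+\sum_j[Y_j]$, with $Y_j$ simple and $\Lambda(Y_j,C)<\Lambda(Y,C)=\Lambda(Y\nabla C,C)$.
* (c) If $Y$ and $Y'$ commute with $C$, then so does every composition factor $Z$ of $Y\circ Y'$, and $\Lambda(Z,C)=\Lambda(Y,C)+\Lambda(Y',C)$.
* (d) For $n\gg0$, every composition factor of $Y\circ C^n$ commutes with $C$.

By (c), if $Y$ commutes with $C$, then every $Y\circ C^n$ is simple.

A product of pairwise commuting affreal modules is affreal. It is real and simple by (c). To obtain an affinization, convolve the given affinizations and substitute $z_a=z^{d_a/d}$, where $d_a=\deg z_a$ and $d=\deg z=\gcd(d_a)$. Each central element $\mathfrak p_i$ then acts by a nonzero monomial in $z$, by [I, Lemma 3.2].

**(K4) Cuspidal modules** ([TW], [KKOP, §2]). Let $\mathsf Q_+$ be the positive cone of the root lattice $\mathsf Q$. For an $R(\beta)$-module $M$, put
$$\mathsf W(M)=\{\gamma\mid e(\gamma,\beta-\gamma)M\ne0\},\qquad \mathsf W^*(M)=\beta-\mathsf W(M).$$
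The category $\mathscr C_w$ is defined by $\mathsf W(M)\subset -w\mathsf Q_+$, and $\mathscr C_{*,v}$ by $\mathsf W^*(M)\subset v\mathsf Q_+$. These categories and $\mathscr C_{w,v}=\mathscr C_w\cap\mathscr C_{*,v}$ are admissible.

Let $u=s_{i_1}\cdots s_{i_\ell}$ be reduced, and put $u_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=u_{k-1}\alpha_{i_k}$. The cuspidal $R(\beta_j)$-module $S_j$ lies in $\mathscr C_{u_k}$ for $k\ge j$, and in $\mathscr C_{*,u_k}$ for $k<j$. The simple modules of $\mathscr C_u$ are the heads $L(a)$ of
$$P(a)=S_\ell^{a_\ell}\circ\cdots\circ S_1^{a_1},\qquad a\in\mathbb Z_{\ge0}^\ell.$$

**(K5) The ambient category.** Suppose every simple reflection occurs in $u$. Put $F_i=\mathsf M(u\Lambda_i,\Lambda_i)$, and let $F$ be the convolution of the $F_i$. Let $\mathscr A$ be the localization of $R\text{-gmod}$ at the non-degenerate braiders $(F_i,R_{F_i})$. Write $X\mapsto\overline X$ for the exact monoidal localization functor. The object $\overline F$ is central and invertible.

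* (a) For simple $X$, the object $\overline X$ is simple if all $R_{F_i}(X)$ are nonzero, and it is zero otherwise. For simple $X,X'$, an isomorphism $\overline X\simeq\overline{X'}\ne0$ implies $X\simeq X'$ [I, Props. 4.4, 4.8].
* (b) For $U\in\mathscr C_u$, every $R_{F_i}(U)$ is an isomorphism. The category $\mathscr A$ is equivalent to $\widetilde{\mathscr C}_u$, and its objects have finite length. Its simple objects are the $\overline U\otimes\overline F^{-m}$, with $U\in\mathscr C_u$ simple and $m\ge0$. None of them has an automorphism of nonzero degree. The ring $K(\mathscr A)$ is a localization of $K(\mathscr C_u)$, hence a commutative domain [I, §5.1, Thm. 5.9].
* (c) $\mathscr A$ is rigid [II].
* (d) For simple $X$, we have $\overline X\neq0$ if and only if $X$ belongs to the Demazure crystal $B_u(\infty)$ [II].

Demazure crystals increase with $u$ and exhaust $B(\infty)$ [K]. So any given simple module has nonzero image in $\mathscr A$ for a suitable $u$.

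In (b) we may increase $m$, by replacing $U$ with the simple module $U\circ F$. By (c), the functors $D^{\pm1}$ are anti-equivalences of $\mathscr A$, so they permute its simple objects. Since $K(\mathscr A)$ is a domain, tensor products of nonzero objects of $\mathscr A$ are nonzero.

## 3. Coordinates on simple objects

Order $\mathbb Z^\ell$ coordinatewise. The coordinates below are values of the support function of the polytope that Tingley and Webster [TW] attach to a module.

**Lemma 3.1.** *There is an injective map $\mu$ from the simple objects of $\mathscr A$ to $\mathbb Z^\ell$, with $\mu(\mathbf 1)=0$, having the following property. For simple $V,V'$, every composition factor $V''$ of $V\otimes V'$ satisfies*
$$\mu(V'')\le\mu(V)+\mu(V'),$$
*and equality holds for at least one $V''$.*

*Proof.* Put $\lambda_k=u_k\Lambda_{i_k}$. For a nonzero $R(\beta)$-module $M$, define
$$\mu_k(M)=\max\{-(\lambda_k,\gamma)\mid\gamma\in\mathsf W^*(M)\}\in\mathbb Z .$$
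The shuffle rule gives $\mathsf W^*(M\circ N)=\mathsf W^*(M)+\mathsf W^*(N)$, so $\mu(M\circ N)=\mu(M)+\mu(N)$. Passing to a nonzero subquotient cannot increase $\mu$.

The form $(\lambda_k,\cdot)$ is nonnegative on $u_k\mathsf Q_+$. Hence (K4) gives $\mu_k(S_j)=0$ for $j>k$. If $j\le k$ and $\gamma\in\mathsf W^*(S_j)$, then $\beta_j-\gamma\in-u_k\mathsf Q_+$, so $\mu_k(S_j)=-(\lambda_k,\beta_j)$. Therefore $\mu(P(a))=\sigma(a)$, where
$$\sigma_k(a)=-\Big(\lambda_k,\sum_{j\le k}a_j\beta_j\Big).$$
The linear map $\sigma$ is triangular, with diagonal entries $-(\lambda_k,\beta_k)=(\Lambda_{i_k},\alpha_{i_k})>0$. So it is injective.

Let $e_a=e(a_\ell\beta_\ell,\dots,a_1\beta_1)$. If $e_aM\ne0$, then $\sum_{j\le k}a_j\beta_j\in\mathsf W^*(M)$ for all $k$, so $\mu(M)\ge\sigma(a)$. Since $e_aP(a)$ generates $P(a)$, we have $e_aL(a)\ne0$. Thus $\mu(L(a))=\sigma(a)$, and $\mu$ is injective on the simple modules of $\mathscr C_u$.

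All composition factors of $L(a)\circ L(b)$ have $\mu\le\sigma(a+b)$. Shuffling block by block shows that $e_{a+b}(L(a)\circ L(b))\ne0$. Some composition factor is therefore not killed by $e_{a+b}$, and it has $\mu=\sigma(a+b)$.

Finally, set $\mu(\overline U\otimes\overline F^{-m})=\mu(U)-m\mu(F)$ for simple $U\in\mathscr C_u$. By (K5),
$$\overline U\otimes\overline F^{-m}\simeq\overline{U'}\otimes\overline F^{-m'}\iff U\circ F^{m'}\simeq U'\circ F^m,$$
and the two modules on the right are simple. Hence $\mu$ is well defined and injective. The assertion about composition factors follows from the one in $\mathscr C_u$. ∎

## 4. Proof of Theorem 4

Fix an affreal module $C$, and choose $u$ as in (K5) with $\overline C\neq0$. Put
$$c=[\overline C],\qquad \mathbb K=K(\mathscr A)[c^{-1}].$$

### 4.1. A graded basis

Let $\mathcal Z$ be the set of simple objects of $\mathscr A$ of the form $Z=\overline X\otimes\overline F^m$, where $m\in\mathbb Z$ and $X$ is a simple module commuting with $C$.

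For such $Z$, the objects $Z\otimes\overline C$ and $\overline C\otimes Z$ are isomorphic and belong to $\mathcal Z$. Let $\deg Z$ be the degree of an isomorphism $Z\otimes\overline C\to\overline C\otimes Z$. It is well defined by (K5b), and
$$\deg(\overline X\otimes\overline F^m)=\Lambda(X,C)+m\deg\overline F,\qquad \deg\overline C=0.\tag{4.1}$$
By (K3c), for $Z,Z'\in\mathcal Z$, every composition factor of $Z\otimes Z'$ lies in $\mathcal Z$ and has degree $\deg Z+\deg Z'$.

Identify the elements of $\mathcal Z$ with their classes, and put
$$\mathcal B=\{[Z]c^{-n}\mid Z\in\mathcal Z,\ n\ge0\}\subset\mathbb K,\qquad \deg([Z]c^{-n})=\deg Z.$$
The set $\mathcal B$ is stable under multiplication by $c^{\pm1}$. Multiplying finitely many distinct elements of $\mathcal B$ by a large power of $c$ gives distinct simple classes. So $\mathcal B$ is linearly independent.

By (K3d) and (K5b), the class of every object of $\mathscr A$ is a nonnegative integral combination of $\mathcal B$. Thus $\mathbb K$ is a $\mathbb Z$-graded ring, and $\mathcal B$ is a homogeneous basis with nonnegative structure constants.

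**Lemma 4.1.** *Let $V$ be a simple object of $\mathscr A$.*

* *(i) The component of highest degree of $[V]$ is a single element $\operatorname{lt}(V)\in\mathcal B$.*
* *(ii) For $n\gg0$, $\operatorname{lt}(V)c^n$ is the class of a subobject $V_n\in\mathcal Z$ of $\overline C^n\otimes V$.*
* *(iii) The map $V\mapsto\operatorname{lt}(V)$ is injective.*

*Proof.* Write $V=\overline U\otimes\overline F^{-m}$ with $U\in\mathscr C_u$ simple. Put $U_0=U$ and $U_{n+1}=U_n\nabla C$. There is a surjection $p:U\circ C^n\to U_n$. Iterating (K3b) gives
$$[U\circ C^n]=[U_n]+\sum_j[Y_j],\qquad \Lambda(Y_j,C)<\Lambda(U_n,C),\tag{4.2}$$
with $Y_j$ simple.

We claim that $\overline{U_n}\ne0$. The braider axioms give
$$R_{F_i}(U_n)\,(F_i\circ p)=(p\circ F_i)\,\big(U\circ R_{F_i}(C^n)\big)\,\big(R_{F_i}(U)\circ C^n\big).$$
The last factor is an isomorphism, because $U\in\mathscr C_u$. The module $C^n$ is simple and has nonzero image in $\mathscr A$, so $R_{F_i}(C^n)\ne0$. By (K2), the product of the first two factors is nonzero. Thus $R_{F_i}(U_n)\neq0$ for every $i$, which proves the claim.

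For $n\gg0$, all simple modules in (4.2) commute with $C$. By (4.1), assertion (i) holds with
$$\operatorname{lt}(V)=[V_n]c^{-n},\qquad V_n=\overline{U_n}\otimes\overline F^{-m}.$$
By (K1), $U_n$ embeds in $C^n\circ U$. This gives (ii).

Suppose $\operatorname{lt}(V)=\operatorname{lt}(V')$, and use the same $m$ and $n$ for both objects. Then $\overline{U_n}\simeq\overline{U'_n}$. Hence $U_n\simeq U'_n$ by (K5a), and $U\simeq U'$ by (K3a). ∎

### 4.2. The leading term of duality

**Proposition 4.2.** *There is a ring endomorphism $\theta$ of $\mathbb K$ with the following properties.*

* *(i) $\theta(c)=c^{-1}$, and $\theta$ restricts to an injection $\mathcal B\to\mathcal B$.*
* *(ii) If $X,Y,Z\in\mathcal Z$ and there is a nonzero morphism $X\otimes Y\to Z$, then $[X]$ occurs in the expansion of $[Z]\,\theta([Y])$ in the basis $\mathcal B$.*

*Proof.* Let $\delta$ be the automorphism of the commutative ring $K(\mathscr A)$ induced by $D^{-1}$.

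Let $Y\in\mathcal Z$, and apply Lemma 4.1 to $V=D^{-1}Y$. By (2.1), the embedding $V_n\to\overline C^n\otimes D^{-1}Y$ gives a nonzero morphism $V_n\otimes Y\to\overline C^n$. Hence $\deg V_n+\deg Y=0$, and
$$\delta([Y])=\operatorname{lt}(D^{-1}Y)+(\text{terms of lower degree}),\qquad \deg\operatorname{lt}(D^{-1}Y)=-\deg Y.\tag{4.3}$$

If $x$ is homogeneous of degree $k$ in the subring $\mathbb Z\mathcal Z$, then (4.3) shows that $\delta(x)$ lies in degrees $\le-k$. Define $\theta(x)$ to be its component of degree $-k$. Since $\delta$ is multiplicative, this defines a ring homomorphism $\theta:\mathbb Z\mathcal Z\to\mathbb K$. It sends $[Y]$ to $\operatorname{lt}(D^{-1}Y)$, so it maps $\mathcal Z$ injectively into $\mathcal B$.

In the situation of (ii), we have $\deg X=\deg Z-\deg Y$, and (2.1) gives an embedding $X\to Z\otimes D^{-1}Y$. The class of its cokernel is a nonnegative combination of $\mathcal B$. Thus $[X]$ occurs in $[Z]\delta([Y])$. The component of this product of degree $\deg X$ is $[Z]\theta([Y])$. This proves (ii).

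Apply (ii) to $\mathbf 1\otimes\overline C\to\overline C$. It shows that $1$ occurs in $c\,\theta(c)\in\mathcal B$, so $\theta(c)=c^{-1}$. Therefore $\theta$ extends to $\mathbb K=\mathbb Z\mathcal Z[c^{-1}]$, and it maps $\mathcal B$ into $\mathcal B$. Any two elements of $\mathcal B$ have a common denominator $c^n$, so $\theta$ is injective on $\mathcal B$. ∎

### 4.3. Stabilization

Call $T\subset\mathcal B$ *closed* if $1,c,c^{-1}\in T$ and $\mathbb ZT$ is a subring of $\mathbb K$. Every basis element occurring in a product of elements of a closed set $T$ belongs to $T$. If $T$ is closed, then so is $\theta(T)$.

**Proposition 4.3.** *If $T$ is closed and $T\subset\theta(T)$, then $T=\theta(T)$.*

*Proof.* The sets $T_k=\theta^k(T)$ are closed and form an ascending chain. By Lemma 3.1,
$$\Sigma_k=\mu(T_k\cap\mathcal Z)$$
is a submonoid of $\mathbb Z^\ell$. The groups $G_k=\Sigma_k-\Sigma_k$ form an ascending chain of subgroups of $\mathbb Z^\ell$. Hence we can choose $k$ with $G_k=G_{k+2}$. We show that $T_{k+2}=T_{k+1}$.

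Let $S\in T_{k+2}\cap\mathcal Z$, and let $DS$ be its right dual in $\mathscr A$. The set
$$E=\{e\in G_k\mid -\mu(DS)\le e\le\mu(S)\}$$
is finite. Write each $e\in E$ as $e^+-e^-$ with $e^\pm\in\Sigma_k$. Choose $X\in T_k\cap\mathcal Z$ with $\mu(X)=\sum_{e\in E}e^-$. Then
$$\mu(X)+E\subset\Sigma_k.\tag{4.4}$$

Let $Y$ be a simple quotient of the nonzero object $S\otimes X$. Then $Y\in T_{k+2}\cap\mathcal Z$, so $\mu(Y)-\mu(X)\in G_{k+2}=G_k$. By (2.1), $X$ embeds in $DS\otimes Y$. Lemma 3.1 therefore gives both
$$\mu(Y)\le\mu(S)+\mu(X)\qquad\text{and}\qquad\mu(X)\le\mu(DS)+\mu(Y).$$
Thus $\mu(Y)-\mu(X)\in E$. By (4.4), $\mu(Y)\in\Sigma_k$. Since $\mu$ is injective, $Y\in T_k$.

By Proposition 4.2(ii), $[S]$ occurs in $[Y]\,\theta([X])$. Both factors belong to $T_{k+1}$, so $S\in T_{k+1}$.

Every element of $T_{k+2}$ has the form $[S]c^{-n}$ with $S\in T_{k+2}\cap\mathcal Z$. Hence $\theta^{k+2}(T)=\theta^{k+1}(T)$. Since $\theta$ is injective on $\mathcal B$, we obtain $\theta(T)=T$. ∎

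### 4.4. End of the proof

Let $\mathcal S$ be as in Theorem 4, and assume (4). A surjection $X\circ Y\to C^n$ with $X,Y\in\mathcal S$ forces $\overline X$ and $\overline Y$ to be nonzero. So $\overline X\in\mathcal Z$ for all $X\in\mathcal S$, and
$$T=\{[\overline X]c^{-n}\mid X\in\mathcal S,\ n\ge0\}$$
is a closed subset of $\mathcal B$.

For $Y\in\mathcal S$, the element $c^n\theta([\overline Y])$ belongs to $\mathcal B$. So Proposition 4.2(ii) gives, for $X,Y\in\mathcal S$,
$$X\circ Y\twoheadrightarrow C^n\quad\Longrightarrow\quad[\overline X]=\theta\big([\overline Y]c^{-n}\big).\tag{4.5}$$
Therefore (4) implies $T\subset\theta(T)$. By Proposition 4.3, $\theta(T)=T$.

Now let $Y\in\mathcal S$. Since $\theta([\overline Y])\in T$, there are $X\in\mathcal S$ and $m\ge0$ with $[\overline X]=\theta([\overline Y]c^{-m})$. By (4), choose a surjection $X\circ Y'\to C^n$ with $Y'\in\mathcal S$.

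By (4.5) and the injectivity of $\theta$, we have $[\overline Y]c^n=[\overline{Y'}]c^m$. By (K5a), the simple modules $C^n\circ Y$ and $Y'\circ C^m$ are isomorphic. Hence
$$(X\circ C^n)\circ Y\simeq X\circ Y'\circ C^m\twoheadrightarrow C^{n+m}.$$
Since $X\circ C^n\in\mathcal S$, this proves (5).

Applying this implication to $\psi C$ and $\psi\mathcal S$ gives the converse. Theorem 4 is proved. ∎

## 5. Proof of Theorem 1

### 5.1. Extensions

A version of the following lemma is proved by Coulembier and Sherman in [CS, Appendix C]. We include a proof in the form we need.

**Lemma 5.1.** *Let $\mathscr T$ be an essentially small abelian monoidal category with exact tensor product. Objects having a right dual are closed under extensions. The same holds for left duals.*

*Proof.* The ind-completion $\operatorname{Ind}\mathscr T$ is a Grothendieck category in which $\mathscr T$ is closed under extensions [KS, §8.6]. The tensor product extends to it, and is exact and cocontinuous in each variable. So $X\otimes-$ has a right adjoint $H(X,-)$. The bifunctor $H$ is left exact in each variable. If $X$ has a right dual, then $H(X,-)=DX\otimes-$ is exact.

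Let $0\to X'\to X\to X''\to0$ be exact in $\mathscr T$, and suppose $X'$ and $X''$ have right duals. We claim that
$$0\to H(X'',N)\to H(X,N)\to H(X',N)\to0\tag{5.1}$$
is exact for every $N$.

If $N$ is injective, applying $\operatorname{Hom}(Z,-)$ to (5.1) gives an exact sequence for every $Z$, because $-\otimes Z$ is exact. So (5.1) is exact in this case. In general, choose $0\to N\to J\to N_1\to0$ with $J$ injective. The map $H(X'',J)\to H(X'',N_1)$ is surjective. The snake lemma, applied to the sequences for $J$ and $N_1$, proves the claim.

In particular, $Y=H(X,\mathbf 1)$ is an extension of objects of $\mathscr T$, so it lies in $\mathscr T$. The natural map $H(-,\mathbf 1)\otimes N\to H(-,N)$ is an isomorphism at $X'$ and $X''$. By (5.1) and the five lemma, it is an isomorphism at $X$.

Thus the evaluation $X\otimes Y\to\mathbf 1$ induces bijections $\operatorname{Hom}(Z,Y\otimes N)\to\operatorname{Hom}(X\otimes Z,N)$ for all $Z,N$. By [I, Lemma 1.14], $(X,Y)$ is a dual pair. For left duals, reverse the tensor product. ∎

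### 5.2. Simple objects and their duals

Return to the setting of Theorem 1. The $C_a$ commute pairwise by (K3a), so $C$ is affreal. Let $\Phi:\mathscr C\to\widetilde{\mathscr C}$ be the localization functor.

By [I, §2], the category $\widetilde{\mathscr C}$ is abelian with exact tensor product, and $\Phi$ is exact. Every $\Phi(R_C(N))$ is invertible, and every object has the form $\Phi N\otimes(\Phi C)^{-n}$. Moreover,
$$\operatorname{Hom}(\Phi N,\Phi N')=\varinjlim_m\operatorname{Hom}(C^m\circ N,N'\circ C^m).\tag{5.2}$$
The identity of $\Phi N$ is represented by the maps $R_{C^m}(N)$. If $g$ represents $h$ at level $m$, then $\Phi g$ agrees with $\Phi C^m\otimes h$ up to isomorphisms.

The next two lemmas adapt [I, Props. 4.8, 4.9, 4.11] to braiders defined only on $\mathscr C$.

**Lemma 5.2.** *The set $\mathcal S$ satisfies the hypotheses of Theorem 4. Objects of $\widetilde{\mathscr C}$ have finite length, and the simple ones are the $\Phi X\otimes(\Phi C)^{-n}$ with $X\in\mathcal S$. For $X,X'\in\mathcal S$, an isomorphism $\Phi X\simeq\Phi X'$ implies $X\simeq X'$.*

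*Proof.* Modules $N$ for which $R_C(N)$ is invertible are closed under convolution. They are also closed under subquotients: on a submodule the braider is injective, hence bijective by dimension, and then it is bijective on the quotient. They include $\mathbf 1$ and $C$. Members of $\mathcal S$ commute with $C$ by (K3a). This proves the first assertion.

Let $X\in\mathcal S$. All $R_{C^m}(X)$ are nonzero, so $\Phi X\ne0$. By (5.2), a nonzero morphism into $\Phi X$ is represented, after tensoring with a power of $\Phi C$, by a nonzero map into some $X\circ C^m$. This module is simple, so the morphism is an epimorphism. Thus $\Phi X$ is simple.

If $\Phi X\simeq\Phi X'$ with $X,X'\in\mathcal S$, then (5.2) gives $C^m\circ X\simeq X'\circ C^m$ for some $m$. Since $K(R\text{-gmod})$ is a domain, $X\simeq X'$.

Finally, let $N\in\mathscr C$. For $n\gg0$, each composition factor $X$ of $N\circ C^n$ commutes with $C$. Then $R_C(X)$ is a map between simple modules. Either it is invertible and $X\in\mathcal S$, or it is zero and $\Phi X=0$. The remaining assertions follow. ∎

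**Lemma 5.3.** *In Theorem 1, (2) is equivalent to (4), and (3) is equivalent to (5).*

*Proof.* Let $\varepsilon:X\circ Y\twoheadrightarrow C^n$ with $X,Y\in\mathcal S$. By (K1) there is an injection $\eta:C^n\to Y\circ X$. By (K2),
$$\zeta=(\varepsilon\circ X)(X\circ\eta):X\circ C^n\to C^n\circ X$$
is nonzero. Both modules are simple, so $\zeta$ is an isomorphism.

Now work in $\widetilde{\mathscr C}$, omitting $\Phi$. Put $X'=C^{-n}\otimes X$ and $X''=X\otimes C^{-n}$. We obtain an epimorphism $\varepsilon':X'\otimes Y\to\mathbf 1$ and a morphism $\eta'':\mathbf 1\to Y\otimes X''$. The composite
$$g=(\varepsilon'\otimes X'')(X'\otimes\eta''):X'\to X''$$
is $C^{-n}\otimes\zeta\otimes C^{-n}$, so it is invertible.

Put $\eta'=(Y\otimes g^{-1})\eta''$. Then $(\varepsilon'\otimes X')(X'\otimes\eta')=\mathrm{id}_{X'}$. Consequently $h=(Y\otimes\varepsilon')(\eta'\otimes Y)$ satisfies $\varepsilon'(X'\otimes h)=\varepsilon'\neq0$. Since $Y$ is simple, $h$ is invertible. By [I, Lemma 1.14], $(X',Y)$ is a dual pair.

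Hence $X$ has a right dual and $Y$ has a left dual. By Lemma 5.2, (4) implies (2), and (5) implies (3).

Conversely, suppose $X\in\mathcal S$ has a right dual in $\widetilde{\mathscr C}$. Choose a simple subobject $Y\otimes C^{-n}$ of this dual, with $Y\in\mathcal S$. By (2.1) there is a nonzero morphism $X\otimes Y\to C^n$. By (5.2) it is represented by a nonzero, hence surjective, homomorphism
$$X\circ(C^m\circ Y)\simeq C^m\circ X\circ Y\to C^{n+m}.$$
As $C^m\circ Y\in\mathcal S$, (2) implies (4).

Likewise, a simple subobject $C^{-n}\otimes X$ of a left dual of $Y$ gives a surjection $(C^m\circ X)\circ Y\to C^{n+m}$. So (3) implies (5). ∎

*Proof of Theorem 1.* By Lemmas 5.2 and 5.3 and Theorem 4, conditions (2)–(5) are equivalent. Since objects have finite length, (2) and (3) together imply (1), by Lemma 5.1. Clearly (1) implies (2). ∎

Applying $\psi$ gives the same theorem for right braiders.

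## 6. Open Richardson categories

Fix $v\le w$. Put $C_i=\mathsf M(w\Lambda_i,v\Lambda_i)$, and let $C$ be the convolution of the $C_i$.

*Proof of Theorem 2.* The category $\mathscr C_{w,v}$ is admissible. The $C_i$ are affreal [I, Prop. 3.23, Thm. 3.26], and they form a real commuting family of graded central objects of $\mathscr C_{w,v}$ [II, §4]. So Theorem 1 applies, with $\mathcal S$ the set of all simple modules of $\mathscr C_{w,v}$. Condition (2) holds by the right rigidity theorem of [III]. Hence $\widetilde{\mathscr C}_{w,v}$ is rigid. ∎

*Proof of Theorem 3.*

**Step 1: the category $\mathscr P$.** Let $(\widehat M,z)$ be an affinization of $M$. For an $R(\beta)$-module $X$ in $\mathscr C_{w,v}$, the intertwiners define a $\mathbf k[z]$-linear homomorphism
$$\mathrm R_X:\widehat M\circ X\to X\circ\widehat M$$
between free $\mathbf k[z]$-modules of the same finite rank ([KKK, §1.3], [I, §3.2]). It is natural in $X$, its degree is linear in $\beta$, and $\mathrm R_{X\circ Y}=(X\circ\mathrm R_Y)(\mathrm R_X\circ Y)$.

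Call $X$ *pure of type $(\beta,s)$* if $\mathrm R_X=z^s\rho_X$ for an isomorphism $\rho_X$. A nonzero module has at most one type. Convolutions of pure modules are pure, and types add.

Let $X$ be pure and let $X'\subset X$ be a submodule. Since $(X/X')\circ\widehat M$ has no $z$-torsion, $\rho_X$ maps $\widehat M\circ X'$ into $X'\circ\widehat M$. The induced map on the quotients is a surjection between free modules of equal finite rank, so it is an isomorphism. The restriction to the submodules is then also an isomorphism. Thus subquotients of $X$ are pure of the same type.

Let $\mathscr P$ be the full subcategory of finite direct sums of pure modules. Modules of different types have no common composition factor, so a submodule of such a sum decomposes by type. Hence $\mathscr P$ is admissible, and it is graded by $\mathsf Q\oplus\mathbb Z$. The maps $R_M(X)=\rho_X|_{z=0}$ are natural isomorphisms $M\circ X\to X\circ M$. They are compatible with convolution, and their degrees are linear in the type.

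**Step 2: simple objects and braiders.** For simple $X$, we have $\mathrm R_X=z^s\mathrm R^{\rm norm}_X$, where the reduction of $\mathrm R^{\rm norm}_X$ at $z=0$ is the nonzero R-matrix $M\circ X\to X\circ M$ [I, §3.2]. By the graded Nakayama lemma, $X$ is pure exactly when this reduction is invertible, that is, when $X$ commutes with $M$.

In particular, $M$ and the $C_i$ belong to $\mathscr P$ and are graded central objects there. The maps $R_M(M)$ and $R_M(C_i)R_{C_i}(M)$ are automorphisms of absolutely simple modules. They are therefore nonzero scalars, of degree zero. So $M$ and the $C_i$ form a real commuting family in $\mathscr P$. Let $\widetilde{\mathscr P}$ be the localization.

**Step 3: rigidity.** We check condition (4) of Theorem 1 for the product $C\circ M$. Let $X\in\mathscr P$ be simple. By Theorems 1 and 2, there is a surjection $X\circ Y\to C^n$ with $Y\in\mathscr C_{w,v}$ simple.

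Choose $m\ge n$ so large that every composition factor of $Y\circ M^m$ commutes with $M$. Let $Y'$ be a simple submodule of $Y\circ M^m$. Then $Y'\in\mathscr P$, and by (K2) the composite
$$X\circ Y'\to X\circ Y\circ M^m\to C^n\circ M^m$$
is nonzero. Its target is simple, so it is surjective. We obtain
$$X\circ(Y'\circ C^{m-n})\twoheadrightarrow(C\circ M)^m,$$
where $Y'\circ C^{m-n}$ is a simple object of $\mathscr P$. By Theorem 1, $\widetilde{\mathscr P}$ is rigid.

**Step 4: the Grothendieck ring.** By Lemma 5.2, $K(\widetilde{\mathscr P})$ is obtained from $K(\mathscr P)$ by inverting $[C]$ and $[M]$. By (K3d), every element of $K(\mathscr C_{w,v})$ lies in $K(\mathscr P)$ after multiplication by a power of $[M]$. Hence $K(\widetilde{\mathscr P})=K(\widetilde{\mathscr C}_{w,v})\big[[M]^{-1}\big]$. ∎
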